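\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\AT}{AT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\epsilon{\varepsilon}

\title{Graphs of Alon--Tarsi number $k$ are flexibly $(k+1)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{flexible list coloring} problem, vertices of a graph ask for particular colors from their lists, and one seeks a proper list coloring that grants a fixed proportion of these requests. Dvo\v{r}\'ak, Norin, and Postle showed that the greedy bound on choosability becomes flexible at the price of one extra color. We prove that the same price is enough for the polynomial method and for the kernel method. In particular, if $G$ has Alon--Tarsi number at most $k$ and lists of size $k+1$, then for every weighted request, some list coloring of $G$ grants at least a $\frac{1}{6k^4}$ proportion of the total weight. No bound on the maximum degree is assumed. The list size is best possible for every $k \geq 2$, even for bipartite graphs of large girth. We also show that for fixed $\delta>0$ and large $k$, lists of size $(1+\delta)k$ allow an $\Omega(1/k)$ proportion of unweighted requests to be granted, which is the optimal order.
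\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{list assignment} $L$ on a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors. If all lists have size $k$, then $L$ is a \emph{$k$-assignment}. An \emph{$L$-coloring} is a proper coloring $\phi$ of $G$ with $\phi(v) \in L(v)$ for every vertex $v$. Following Vizing \cite{Vizing} and Erd\H{o}s, Rubin, and Taylor \cite{ERT}, we call $G$ \emph{$k$-choosable} if it is $L$-colorable for all $k$-assignments $L$.

There are three classical general methods for proving that a graph is $k$-choosable. The first is greedy coloring. If $G$ is \emph{$d$-degenerate}, meaning that its vertices can be ordered so that each has at most $d$ earlier neighbors, then $G$ is $(d+1)$-choosable.

The second is the polynomial method of Alon and Tarsi \cite{AT}. Fix an order on $V(G)$, and define the \emph{graph polynomial}
\[
P_G = \prod_{uv \in E(G),\ u<v} (x_u - x_v).
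\]
The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that some monomial with all exponents at most $k-1$ has a nonzero coefficient in $P_G$. Every graph $G$ is $\AT(G)$-choosable. A $d$-degenerate graph has $\AT(G) \leq d+1$, and the polynomial method can be stronger than the greedy method by a factor of almost $2$. For instance, write $\mad(G)$ for the largest average degree of a nonempty subgraph of $G$. Then each bipartite graph with $\mad(G) \leq 2d$ has $\AT(G) \leq d+1$ \cite{AT}, although it may be $2d$-regular.

The third is the kernel method. A \emph{kernel} of a digraph is an independent set $K$ such that each vertex outside $K$ has an out-neighbor in $K$. A \emph{kernel-perfect orientation} of $G$ directs each edge in one or both directions so that every induced subdigraph has a kernel. If $G$ has such an orientation with maximum out-degree at most $k-1$, then $G$ is $k$-choosable. Galvin \cite{Galvin} used this method to solve the Dinitz problem.

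These methods produce an $L$-coloring, but they do not say which colors the vertices receive. Dvo\v{r}\'ak, Norin, and Postle \cite{DNP} proposed the following way to ask for more. A \emph{weighted request} assigns a real number $w(v,c) \geq 0$ to each pair with $v \in V(G)$ and $c \in L(v)$. We write $\|w\|$ for the sum of these numbers. The graph $G$ is \emph{weighted $\epsilon$-flexibly $k$-choosable} if, whatever $k$-assignment $L$ and weighted request $w$ are given, some $L$-coloring $\phi$ satisfies
\[
\sum_{v \in V(G)} w(v,\phi(v)) \geq \epsilon \|w\| .
\]
An \emph{unweighted request} consists of a set $U \subseteq V(G)$ and a color $p(u) \in L(u)$ for each $u \in U$. We say that $G$ is \emph{$\epsilon$-flexibly $k$-choosable} if, for all $k$-assignments and unweighted requests, some $L$-coloring agrees with $p$ on at least $\epsilon |U|$ vertices. The aim is to find, for a class of graphs, a small list size for which $\epsilon$ is bounded away from $0$. The basic result is that the greedy method tolerates requests once every list has one extra color.

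\begin{theorem}[\cite{DNP}]
\label{thm:DNP}
For each $d \geq 0$ there is a constant $\epsilon>0$ such that all $d$-degenerate graphs are weighted $\epsilon$-flexibly $(d+2)$-choosable.
\end{theorem}

For unweighted requests, the constant in Theorem \ref{thm:DNP} was improved by Kaul, Mathew, Mudrock, and Pelsmajer \cite{KMMP}, and further bounds for degenerate graphs were recently given by Adak et al.~\cite{Adak}. Another line of work saves the extra color in special classes of degenerate graphs. Examples include triangle-free planar graphs \cite{DMMP}, graphs of treewidth $2$ \cite{BMS}, and graphs with $\mad(G) < d + \frac{2}{d+3}$ \cite{DNP}. Bi and Bradshaw showed that the last bound can be raised to $3$ for lists of size $3$ \cite{BB3} and to $\frac{11}{3}$ for lists of size $4$ \cite{BB4}. See also \cite{BCK} for correspondence colorings.

Much less is known beyond the reach of greedy coloring. The polynomial method has been used to grant a \emph{single} request in a $d$-degenerate graph with lists of size $d+1$, when $d+1$ is prime \cite{DNP} or the graph is bipartite \cite{KMMP}. One extra color also allows any $k$-choosable graph to grant a set of requests at pairwise distance at least $3$. This gives a value of $\epsilon$ (see \cite{KMMP}), but that value tends to $0$ as the maximum degree grows. For graphs with $\AT(G) \leq k$ and unbounded degree, the results above apply only through the inequality $\mad(G) \leq 2k-2$, and they need lists of size about $2k$.

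\subsection{Our results}

We show that the analogue of Theorem \ref{thm:DNP} holds for both of the other classical methods, with $\epsilon$ polynomial in the list size.

\begin{theorem}
\label{thm:AT}
If $\AT(G) \leq k$, then $G$ is weighted $\frac{1}{6k^4}$-flexibly $(k+1)$-choosable.
\end{theorem}

\begin{theorem}
\label{thm:kernel}
If $G$ has a kernel-perfect orientation with maximum out-degree at most $k-1$, then $G$ is weighted $\frac{1}{6k^4}$-flexibly $(k+1)$-choosable.
\end{theorem}

Each of these theorems contains Theorem \ref{thm:DNP}, although we make no claim to improve the best constants known for degenerate graphs. Together they turn every bound on choosability that comes from a monomial or from a kernel-perfect orientation into a flexible bound, at the cost of one color. For bipartite graphs, Theorem \ref{thm:AT} roughly doubles the maximum average degree that a given list size is known to handle.

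\begin{corollary}
\label{cor:bip}
Every bipartite graph $G$ with $\mad(G) \leq 2d$ is weighted $\frac{1}{6(d+1)^4}$-flexibly $(d+2)$-choosable.
\end{corollary}

The list sizes in all three statements are optimal. Without the extra color, it may be impossible to grant even one request. The following is a quick consequence of a construction of Alon, Kostochka, Reiniger, West, and Zhu \cite{AKRWZ}.

\begin{proposition}
\label{prop:sharp}
For all $k \geq 2$ and $g \geq 3$, there are a bipartite graph $G$ of girth at least $g$ with $\mad(G) \leq 2k-2$, a $k$-assignment $L$, a vertex $x$, and a color $c \in L(x)$ such that no $L$-coloring gives $x$ the color $c$. This graph satisfies the hypotheses of Theorems \ref{thm:AT} and \ref{thm:kernel}.
\end{proposition}

The complete graph $K_k$ also satisfies both hypotheses. If all of its vertices request the same color, then only one request can be granted. Hence no list size allows $\epsilon > \frac 1k$. Our last result shows that this order of magnitude is attained for unweighted requests when the lists are longer by any fixed percentage and $k$ is large.

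\begin{theorem}
\label{thm:more}
Let $k$ and $r$ be integers with $2\log_2(2k) \leq r \leq k$. If $G$ satisfies the hypothesis of Theorem \ref{thm:AT} or of Theorem \ref{thm:kernel}, then $G$ is $\frac{r^2}{128k^3}$-flexibly $(k+r)$-choosable.
\end{theorem}

We now describe the proof of Theorem \ref{thm:AT}. Suppose that we grant the request of a vertex $s$ and delete $s$. Each neighbor of $s$ may lose a color. By expanding the graph polynomial at $s$, we can compensate all but at most $k-1$ of these neighbors by lowering their exponents. The remaining neighbors must use their extra color. The difficulty is that we cannot choose these exceptional neighbors, or even predict them. Because of cancellation in $P_G$, they depend on which requests have already been granted, and $s$ may have arbitrarily many neighbors.

We therefore treat the exceptional neighbors as if an adversary chose them. We fix an auxiliary orientation of bounded out-degree and use it to thin out the requests in two steps. After the first step, the requests pointing to any one vertex all cost that vertex the same color. After the second step, each request has weight comparable to the total weight of the requests that reach it along a directed path of length at most $2$. We then grant requests in order of decreasing weight. Whatever the adversary does, each granted request obstructs only $O(k^2)$ times its own weight.

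The first step uses a random order of the colors. This is the standard device of min-wise sampling \cite{BCFM}. The idea of using one extra color to let a vertex avoid a requested color goes back to \cite{DNP}.

\subsection{Outline of paper}

Section \ref{sec:framework} isolates the property of monomials and kernel-perfect orientations that we need, and it states a general result (Theorem \ref{thm:general}) that implies Theorems \ref{thm:AT} and \ref{thm:kernel}. Section \ref{sec:tools} contains the two thinning steps. We prove Theorem \ref{thm:general} in Section \ref{sec:one}, Theorem \ref{thm:more} in Section \ref{sec:more}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}.

\subsection{Notation}

Graphs are finite and simple. We write $N_G(v)$, or $N(v)$, for the set of neighbors of $v$. When an orientation is fixed, $u \to v$ means that the edge $uv$ is directed from $u$ to $v$. We write $N^+(v)$ and $N^-(v)$ for the sets of out-neighbors and in-neighbors of $v$, and we put $N^+[v] = N^+(v) \cup \{v\}$.

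For a vertex set $X$, the function $1_X$ equals $1$ on $X$ and $0$ elsewhere. For a real function $\omega$ on the vertices, $\omega(X) = \sum_{v \in X} \omega(v)$. Functions and list assignments are restricted to subgraphs without comment. Given $a:V(G) \rightarrow \mathbb Z_{\geq 0}$, we call $G$ \emph{$(a+1)$-choosable} if $G$ has an $L$-coloring whenever $|L(v)| \geq a(v)+1$ for all $v$.

\section{A certificate framework}
\label{sec:framework}

We use the polynomial method and the kernel method in the following forms. The second statement is due to Bondy, Boppana, and Siegel; see \cite{AT,Galvin}.

\begin{theorem}[\cite{AT}]
\label{thm:ATcite}
If the coefficient of $\prod_{v} x_v^{a(v)}$ in $P_H$ is nonzero, then $H$ is $(a+1)$-choosable.
\end{theorem}

\begin{theorem}
\label{thm:BBS}
If $H$ has a kernel-perfect orientation in which each vertex $v$ has at most $a(v)$ out-neighbors, then $H$ is $(a+1)$-choosable.
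\end{theorem}

Both kinds of certificate behave well when a vertex is deleted. The next definition makes this precise.

\begin{definition}
\label{def:cert}
A \emph{certificate system} is a family $\mathcal C$ of pairs $(H,a)$, where $H$ is a possibly empty graph and $a:V(H) \rightarrow \mathbb Z_{\geq 0}$, such that each $(H,a) \in \mathcal C$ has the following two properties:
\begin{enumerate}
\item[(COL)] $H$ is $(a+1)$-choosable;
\item[(DEL)] for each $s \in V(H)$, there is a set $O \subseteq N_H(s)$ with $|O| \leq a(s)$ such that
\[
\bigl(H - s,\ a - 1_{N_H(s) \setminus O}\bigr) \in \mathcal C .
\]
\end{enumerate}
A pair is \emph{certified} if it belongs to some certificate system. We call a set $O$ as in (DEL) an \emph{exceptional set} for $s$.
\end{definition}

Note that the pair obtained from a certified pair in (DEL) is again certified.

\begin{lemma}
\label{lem:ATcert}
If the coefficient of $\prod_{v} x_v^{a(v)}$ in $P_H$ is nonzero, then $(H,a)$ is certified.
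\end{lemma}
\begin{proof}
Let $\mathcal C$ be the family of all such pairs. Theorem \ref{thm:ATcite} gives (COL). To check (DEL), let $(H,a) \in \mathcal C$ and $s \in V(H)$. We have
\[
P_H = \pm P_{H-s} \prod_{u \in N_H(s)} (x_u - x_s)
= \pm \sum_{O \subseteq N_H(s)} (-x_s)^{|O|}\, P_{H-s} \prod_{u \in N_H(s) \setminus O} x_u .
\]
The monomial $\prod_v x_v^{a(v)}$ has a nonzero coefficient in at least one term of this sum. As $P_{H-s}$ does not involve $x_s$, the set $O$ indexing this term has size $a(s)$. Writing $a' = a - 1_{N_H(s) \setminus O}$, we see that $a' \geq 0$ and that $\prod_{v \neq s} x_v^{a'(v)}$ has a nonzero coefficient in $P_{H-s}$. Hence $(H-s,a') \in \mathcal C$.
\end{proof}

\begin{lemma}
\label{lem:kernelcert}
If $H$ has a kernel-perfect orientation in which each vertex $v$ has at most $a(v)$ out-neighbors, then $(H,a)$ is certified.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the family of all such pairs. Theorem \ref{thm:BBS} gives (COL). For (DEL), take $O = N^+(s)$. Deleting $s$ leaves a kernel-perfect orientation of $H - s$, and each vertex of $N_H(s) \setminus O$ loses the out-neighbor $s$.
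\end{proof}

Every certified pair also comes with an ordinary orientation, in which each edge has exactly one direction.

\begin{lemma}
\label{lem:orient}
If $(H,a)$ is certified, then $H$ has an orientation with $|N^+(v)| \leq a(v)$ for all $v$.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$, the empty graph being trivial. Choose a vertex $s$ and an exceptional set $O$ for $s$. Orient $H-s$ with out-degrees bounded by $a - 1_{N_H(s) \setminus O}$. Then direct the edges between $s$ and $O$ away from $s$, and direct all other edges at $s$ toward $s$.
\end{proof}

We stress that the orientation in Lemma \ref{lem:orient} serves only for bookkeeping. After some vertices have been deleted, an exceptional set for $s$ need not consist of out-neighbors of $s$.

The following is our main theorem in its general form. It allows the list sizes to vary from vertex to vertex.

\begin{theorem}
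\label{thm:general}
Let $k \geq 1$, and let $(G,a)$ be a certified pair. Let $L$ be a list assignment with
\[
a(v) + 2 \leq |L(v)| \leq k+1 \qquad \text{for all } v \in V(G).
\]
Then for every weighted request $w$, there is an $L$-coloring $\phi$ of $G$ with
\[
\sum_{v \in V(G)} w(v,\phi(v)) \geq \frac{\|w\|}{6k^4} .
\]
\end{theorem}

By Lemmas \ref{lem:ATcert} and \ref{lem:kernelcert}, the hypothesis of either Theorem \ref{thm:AT} or Theorem \ref{thm:kernel} gives a certified pair $(G,a)$ with $a \leq k-1$. Thus both theorems follow from Theorem \ref{thm:general}. Corollary \ref{cor:bip} is the case $k = d+1$ of Theorem \ref{thm:AT}.

\section{Tools for identifying compatible requests}
\label{sec:tools}

Throughout this section, $G$ is a graph with a fixed ordinary orientation of maximum out-degree at most $k-1$.

\subsection{Coherent requests}

A vertex $u$ can have many in-neighbors, and these may request all the colors of $L(u)$. Our first lemma selects requests for which this does not happen.

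\begin{definition}
Let $L$ be a list assignment on $G$, let $R \subseteq V(G)$, and let $p(s) \in L(s)$ for each $s \in R$. The pair $(R,p)$ is \emph{coherent} if for every vertex $u$, the list $L(u)$ contains at most one color of the set $\{p(s) : s \in R \cap N^-(u)\}$.
\end{definition}

\begin{lemma}
\label{lem:coherent}
Let $L$ be a list assignment with $|L(v)| \leq k+1$ for all $v$, and let $w$ be a weighted request. Then there is a coherent pair $(R,p)$ with
\[
\sum_{s \in R} w(s,p(s)) \geq \frac{\|w\|}{k(k+1)} .
\]
\end{lemma}
\begin{proof}
For each vertex $s$, let $M(s) = \bigcup_{u \in N^+[s]} L(u)$, so that $|M(s)| \leq k(k+1)$. Order the colors appearing in $L$ uniformly at random. Let $R$ be the set of vertices $s$ for which the first color of $M(s)$ lies in $L(s)$, and for $s \in R$, let $p(s)$ be this color.

Suppose that $s \in R \cap N^-(u)$ and $p(s) \in L(u)$. Since $L(u) \subseteq M(s)$, the color $p(s)$ is the first color of $L(u)$. Hence $(R,p)$ is coherent for every order.

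For each vertex $s$ and each $c \in L(s)$, the color $c$ comes first in $M(s)$ with probability $1/|M(s)| \geq \frac{1}{k(k+1)}$. In this event, $s \in R$ and $p(s) = c$. So the expected value of $\sum_{s \in R} w(s,p(s))$ is at least $\frac{\|w\|}{k(k+1)}$, and some order achieves this bound.
\end{proof}

\subsection{Cheap requests}

Granting a request at $s$ may use the extra color of an in-neighbor $u$ of $s$. This can obstruct the requests of all the in-neighbors of $u$. We show that for most of the weight, the total at risk is not much larger than the weight at $s$.

\begin{definition}
Let $\omega:V(G) \rightarrow \mathbb R_{\geq 0}$. The \emph{load} of a vertex $s$ is
\[
\lambda(s) = \omega(N^-(s)) + \sum_{u \in N^-(s)} \omega(N^-(u)) .
\]
We call $s$ \emph{cheap} if $\lambda(s) \leq 2k(k-1)\,\omega(s)$.
\end{definition}

\begin{lemma}
\label{lem:cheap}
The cheap vertices have total weight at least $\frac 12 \omega(V(G))$.
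\end{lemma}
\begin{proof}
If $k = 1$, then $G$ has no edges and all vertices are cheap. So let $k \geq 2$. A vertex $v$ contributes $\omega(v)$ to $\sum_s \lambda(s)$ once for each directed path of length $1$ or $2$ that starts at $v$. There are at most $(k-1) + (k-1)^2 = k(k-1)$ such paths. Therefore
\[
2k(k-1) \sum_{s \text{ not cheap}} \omega(s) \leq \sum_{s \in V(G)} \lambda(s) \leq k(k-1)\,\omega(V(G)),
\]
and the lemma follows.
\end{proof}

\section{Granting requests with one extra color}
\label{sec:one}

In this section, we prove Theorem \ref{thm:general}. Let $G$, $a$, $L$, and $w$ be as in its statement. The bounds on the list sizes give $a \leq k-1$. By Lemma \ref{lem:orient}, we may fix an orientation of $G$ with maximum out-degree at most $k-1$. All in-neighborhoods and out-neighborhoods below are taken in this orientation of the whole graph $G$.

Let $(R,p)$ be the coherent pair given by Lemma \ref{lem:coherent}. Put $\omega(s) = w(s,p(s))$ for $s \in R$ and $\omega(s) = 0$ otherwise. Let $A_0$ be the set of cheap vertices in $R$. By Lemmas \ref{lem:coherent} and \ref{lem:cheap},
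\begin{equation}
\label{eq:A0}
\omega(A_0) \geq \frac{\|w\|}{2k(k+1)} .
\end{equation}

\subsection{The procedure}

After $i$ steps, we have a set $S_i$ of vertices whose requests have been granted. We write $G_i = G - S_i$, and for $u \in V(G_i)$, we write
\[
L_i(u) = L(u) \setminus \{p(s) : s \in S_i \cap N_G(u)\}
\]
for the set of colors still available at $u$. We also keep a function $a_i \leq k-1$ on $V(G_i)$, a set $Y_i \subseteq V(G_i)$ of \emph{spent} vertices, and a set $A_i \subseteq A_0 \setminus S_i$ of \emph{active} vertices. The spent vertices are those that have used their extra color. We maintain the following properties.
\begin{enumerate}
\item[(I1)] The pair $(G_i,a_i)$ is certified.
\item[(I2)] Each $u \in V(G_i)$ satisfies $|L_i(u)| \geq a_i(u) + 2 - 1_{Y_i}(u)$.
\item[(I3)] The set $S_i$ is independent, and no active vertex has a neighbor in $S_i$.
\item[(I4)] If an active vertex $t$ is adjacent to a spent vertex $u$, then $p(t) \notin L_i(u)$.
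\end{enumerate}
These hold for $i=0$ with $S_0 = Y_0 = \emptyset$ and $a_0 = a$.

If $A_i = \emptyset$, then we stop. Otherwise, let $s$ be an active vertex for which $\omega(s)$ is largest. Let $O$ be an exceptional set for $s$ in the certified pair $(G_i,a_i)$, and let
\[
O' = \{u \in O : p(s) \in L_i(u)\} .
\]
Note that $|O'| \leq a_i(s) \leq k-1$. We set
\[
S_{i+1} = S_i \cup \{s\}, \qquad a_{i+1} = a_i - 1_{N_{G_i}(s) \setminus O}, \qquad Y_{i+1} = (Y_i \cup O') \setminus \{s\} .
\]
We obtain $A_{i+1}$ from $A_i$ by applying three rules:
\begin{enumerate}
\item[(R1)] Remove $s$ and all neighbors of $s$.
\item[(R2)] For each $u \in O'$, remove all out-neighbors of $u$.
\item[(R3)] For each $u \in O'$ with $u \to s$, remove all in-neighbors of $u$.
\end{enumerate}

\begin{claim}
\label{claim:inv}
Properties (I1)--(I4) hold after each step.
\end{claim}
\begin{proof}
Assume that they hold after $i$ steps. Then (I1) holds for $i+1$ by the choice of $O$, and (I3) holds by (R1).

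For (I2), let $u \in V(G_{i+1})$. If $L_{i+1}(u) = L_i(u)$, then the inequality is preserved, because its right side does not increase. Otherwise, $u$ is a neighbor of $s$ and loses exactly the color $p(s)$. If $u \notin O$, then $a_{i+1}(u) = a_i(u) - 1$, so the inequality is preserved. If $u \in O$, then $u \in O'$. As $s$ was active and $p(s) \in L_i(u)$, property (I4) shows that $u \notin Y_i$. Thus $u$ becomes spent in this step, and the right side again drops by $1$.

For (I4), let $t \in A_{i+1}$ be adjacent to $u \in Y_{i+1}$. If $u \in Y_i$, then $p(t) \notin L_i(u) \supseteq L_{i+1}(u)$. So suppose that $u \in O'$. Since $t$ was not removed by (R2), we have $t \to u$. Since $t$ was not removed by (R3), we then have $s \to u$. Hence $s$ and $t$ both lie in $R \cap N^-(u)$, and $p(s) \in L(u)$. By coherence, either $p(t) \notin L(u)$ or $p(t) = p(s)$. In both cases, $p(t) \notin L_{i+1}(u)$.
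\end{proof}

Each step removes $s$ from the active set, so the procedure stops after some number $m$ of steps. By (I2), we have $|L_m(u)| \geq a_m(u)+1$ for all $u \in V(G_m)$. By (I1) and (COL), the graph $G_m$ has an $L_m$-coloring. We extend it by giving each $s \in S_m$ the color $p(s)$. The set $S_m$ is independent by (I3), and $p(s)$ has been removed from the list of each neighbor of $s$. So we obtain an $L$-coloring $\phi$ of $G$, and
\begin{equation}
\label{eq:phi}
\sum_{v \in V(G)} w(v,\phi(v)) \geq \omega(S_m) .
\end{equation}

\subsection{The weight of the granted requests}

It remains to compare $\omega(S_m)$ with $\omega(A_0)$.

\begin{claim}
\label{claim:cost}
If $s$ is the vertex chosen in passing from $A_i$ to $A_{i+1}$, then
\[
\omega(A_i \setminus A_{i+1}) \leq (3k^2 - 3k + 1)\,\omega(s) .
\]
\end{claim}
\begin{proof}
We divide the removed vertices into two groups. The first group consists of those that lie in $N^+[s]$ or are removed by (R2). It has at most $k + (k-1)^2$ vertices. Each of them lies in $A_i$, and so has weight at most $\omega(s)$.

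Every other removed vertex lies in $N^-(s)$ or in $N^-(u)$ for some $u \in N^-(s)$. These vertices have total weight at most $\lambda(s)$, and $\lambda(s) \leq 2k(k-1)\,\omega(s)$ because $s$ is cheap. The claim follows, as $k + (k-1)^2 + 2k(k-1) = 3k^2 - 3k + 1$.
\end{proof}

Since $A_m$ is empty, summing Claim \ref{claim:cost} over all steps gives $\omega(A_0) \leq (3k^2-3k+1)\,\omega(S_m)$. Together with (\ref{eq:A0}) and (\ref{eq:phi}), this yields
\[
\sum_{v \in V(G)} w(v,\phi(v)) \geq \frac{\|w\|}{2k(k+1)(3k^2-3k+1)} = \frac{\|w\|}{6k^4 - 4k^2 + 2k} \geq \frac{\|w\|}{6k^4} .
\]
This completes the proof of Theorem \ref{thm:general}. \qed

\section{Granting requests with more extra colors}
\label{sec:more}

In this section, we prove Theorem \ref{thm:more}. By Lemmas \ref{lem:ATcert} and \ref{lem:kernelcert}, there is a certified pair $(G,a)$ with $a \leq k-1$. By Lemma \ref{lem:orient}, we may fix an orientation of $G$ with maximum out-degree at most $k-1$. Let $L$ be a $(k+r)$-assignment, and let each $u \in U$ request a color $p(u) \in L(u)$.

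We will \emph{reserve} some of the colors and grant only requests for reserved colors. A vertex is \emph{crowded} if its list contains more than $r$ reserved colors. A vertex $s \in U$ is a \emph{candidate} if $p(s)$ is reserved and no out-neighbor of $s$ is crowded.

\begin{claim}
\label{claim:reserve}
For some choice of reserved colors, there are at least $\frac{r}{16k}|U|$ candidates.
\end{claim}
\begin{proof}
Reserve each color independently with probability $\rho = \frac{r}{8k}$. Fix $s \in U$, and condition on the event that $p(s)$ is reserved. If a vertex $u$ is crowded, then at least $r$ colors of $L(u) \setminus \{p(s)\}$ are reserved. As $|L(u)| \leq 2k$, this has probability at most
\[
\binom{2k}{r} \rho^r \leq \left(\frac{2ek\rho}{r}\right)^{r} = \left(\frac e4\right)^{r} \leq 2^{-r/2} \leq \frac{1}{2k} .
\]
Since $s$ has fewer than $k$ out-neighbors, $s$ is a candidate with conditional probability at least $\frac 12$. So the expected number of candidates is at least $\frac{\rho}{2}|U|$.
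\end{proof}

Fix such a choice, and let $R$ be the set of candidates. The graph $G[R]$ has at most $(k-1)|R|$ edges. Hence at least half of the vertices of $R$ have at most $2(k-1)$ in-neighbors in $R$. Let $A$ be the set of these vertices, so that
\begin{equation}
\label{eq:A}
|A| \geq \frac{r}{32k}|U| .
\end{equation}
Each vertex of $A$ has at most $3(k-1)$ neighbors in $R$.

We start with $S = \emptyset$, with the certified pair $(G,a)$, and with all vertices of $A$ active. While there is an active vertex, we choose one, call it $s$, and add it to $S$. We apply (DEL) to $s$ in the current certified pair, which produces an exceptional set $O$ and the next certified pair. Then we apply the following rules:
\begin{enumerate}
\item[(C1)] Each crowded vertex of $O$ receives one unit of charge.
\item[(C2)] The vertex $s$ and its neighbors become inactive.
\item[(C3)] If a vertex now has charge $r$, then its out-neighbors become inactive.
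\end{enumerate}
By the definition of a candidate, each edge between a crowded vertex and a candidate is directed toward the candidate. Therefore, once a crowded vertex has charge $r$, rule (C3) leaves it with no active neighbor. It follows that no vertex ever has charge greater than $r$.

Let $(G-S,a')$ be the final certified pair. For $u \notin S$, let $L'(u)$ be obtained from $L(u)$ by deleting $p(s)$ for every neighbor $s \in S$ of $u$. We check that $|L'(u)| \geq a'(u)+1$.
\begin{itemize}
\item If $u$ is not crowded, then it loses at most $r$ colors, because all deleted colors are reserved. Hence $|L'(u)| \geq k \geq a'(u)+1$.
\item If $u$ is crowded, then each of its neighbors in $S$ either gave $u$ a unit of charge or lowered the value of the certificate at $u$ by $1$. Hence $u$ has at most $r + a(u) - a'(u)$ neighbors in $S$, and $|L'(u)| \geq k - a(u) + a'(u) \geq a'(u)+1$.
\end{itemize}
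By (COL), the graph $G-S$ has an $L'$-coloring. The set $S$ is independent by (C2), so this coloring extends to an $L$-coloring of $G$ that agrees with $p$ on $S$.

Finally, we bound $|S|$ from below. Rule (C2) deactivates at most $3k$ vertices in each step. The total charge is at most $k|S|$, so at most $k|S|/r$ vertices reach charge $r$. Each of them deactivates at most $k$ vertices by (C3). Since all vertices of $A$ are eventually inactive and $r \leq k$, we have
\[
|A| \leq 3k|S| + \frac{k^2}{r}|S| \leq \frac{4k^2}{r}|S| .
\]
By (\ref{eq:A}), we conclude that $|S| \geq \frac{r^2}{128k^3}|U|$. This completes the proof of Theorem \ref{thm:more}. \qed

\section{The extra color is necessary}
\label{sec:sharp}

We use the following construction.

\begin{theorem}[\cite{AKRWZ}]
\label{thm:AKRWZ}
For all $k \geq 2$ and $g \geq 3$, there is a bipartite graph of girth at least $g$ that is not $k$-choosable, although each of its proper subgraphs has average degree at most $2k-2$.
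\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $H$ be the graph from Theorem \ref{thm:AKRWZ}, and let $L$ be a $k$-assignment for which $H$ has no $L$-coloring. If the two ends of every edge had equal lists, then we could color each component of the bipartite graph $H$ with two colors from its common list. Hence there are an edge $xy$ and a color $c \in L(x) \setminus L(y)$. Let $G = H - xy$. Then $G$ is bipartite, has girth at least $g$, and satisfies $\mad(G) \leq 2k-2$. An $L$-coloring of $G$ that gives $x$ the color $c$ would be an $L$-coloring of $H$, so no such coloring exists.

Since $\mad(G) \leq 2k-2$, the graph $G$ has an orientation with maximum out-degree at most $k-1$. As $G$ has no odd cycle, this orientation is kernel-perfect, and $\AT(G) \leq k$; see \cite{AT} for these standard facts.
\end{proof}

\section{Further directions}

Theorems \ref{thm:AT} and \ref{thm:kernel} determine the optimal list size for the two classes that they concern, but not the optimal proportion. With lists of size $k+1$, the best value of $\epsilon$ lies between $\frac{1}{6k^4}$ and $\frac 1k$. We also do not know whether Theorem \ref{thm:more} holds for weighted requests.

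Our results do not settle the cases in which one hopes to save the extra color for a smaller class. Two natural examples are bipartite planar graphs with lists of size $3$, and graphs of treewidth $k-1$ with lists of size $k \geq 4$, whose study was begun in \cite{BMS}. By Proposition \ref{prop:sharp}, a proof in either case would have to use more than the existence of a monomial or a kernel-perfect orientation.

\end{document}
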